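# A Frequency–Temperature Law for the Time Crystal of a One-Dimensional Quantum Droplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the temperature of a one-dimensional quantum droplet can be read from the spectrum of a subharmonic time crystal. The droplet obeys the extended Gross–Pitaevskii equation on a ring, is driven by a moving bichromatic lattice with $n$ periods, and starts in a classical-field Gibbs state. For low temperature $T$ and large rings we prove three results. (i) The density oscillates at $1/n$ of the drive frequency, without a phase slip, for a time exponentially long in $1/T$. (ii) For constant or slowly modulated lattice depth, the phase of this oscillation obeys an explicit pendulum equation. (iii) The pendulum frequency, which spaces the sidebands of the subharmonic line, is an explicit oscillatory function of $T$. For a single lattice and a droplet filling a fraction $\nu$ of the ring, its square is asymptotically proportional to $|\sin[\pi n\nu+\tfrac{27\pi}{16}(11\nu-2)nT]|$. One trajectory then determines $T$ with vanishing relative error. No ansatz or ergodicity assumption is used.

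## I. Introduction

Quantum droplets are self-bound states of Bose mixtures in which mean-field interactions balance quantum fluctuations [1]. In one dimension they are described by an extended Gross–Pitaevskii equation (eGPE), and large droplets have a flat top [2]. At zero temperature, the barrier that pins a droplet to a lattice oscillates with its atom number [3]. Thermal effects have been studied with Bogoliubov-type theories, which have also been proposed as a basis for thermometry [4], with fragmentation models [5], and with the transfer operator of the classical field [6].

A discrete time crystal responds with a period that is a multiple of the drive period [7]. Das, Jogania, Bera and Nath [8] proposed measuring a droplet's temperature through time crystal frequencies in a moving bichromatic lattice. Their evidence is a line at three times the drive frequency $\Omega$. Such a harmonic repeats after one drive period, so it breaks no time-translation symmetry, and its position is set by the drive alone. Their temperature is computed from the density of one wavefunction, without a thermal ensemble.

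A true subharmonic response on a ring was obtained by Giergiel *et al.* [9], who mapped attractive bosons in a rotating lattice to low-lying states of a static Hamiltonian. They suggested that a co-rotating thermal state should also show it. Elsewhere, finite-temperature time crystals have been constructed in open systems [10], and the relaxation rate of a magnon time crystal has served as a thermometer [11].

Here we derive both a subharmonic response and a frequency–temperature law from the eGPE with thermal initial data. The thermometer works like a vernier: the droplet's length changes with temperature, and a change of one lattice period reverses the pinning force. The main step is a Newton law for a driven droplet at positive temperature. Standard Newton laws for solitons require data close to the soliton in the energy norm [12], whereas thermal data have infinite energy. Results on concentration of Gibbs measures near solitons or interfaces [13] do not give an equation of motion. To our knowledge, the Newton law and the frequency law below are new.

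We take the rotating-ring geometry from Ref. [9]. Deducing long-time persistence from an invariant measure follows Bourgain [14] and Chatterjee and Kirkpatrick [15]. For modulated depth we replace invariance by the work identity of Bochkov and Kuzovlev [16].

Section II sets out the model and two lemmas. Section III proves the dynamical theorems, and Section IV derives the thermometer. Section V proves the static lemma, and Section VI discusses the scope of the results.

## II. Methods

On a ring of length $L$ we consider the dimensionless eGPE with constant couplings [2],

$$
i\psi_t=-\tfrac12\psi_{xx}-|\psi|\psi+|\psi|^2\psi+V(x-vt,t)\psi, \tag{1}
$$

$$
V(y,t)=-V_1\cos ky-V_2\cos 2ky,\qquad k=\frac{2\pi n}{L},\qquad V_j=\frac{jk}{2\rho_0}A_j . \tag{2}
$$

Here $n\ge2$ is an integer and $\rho_0=4/9$ is the zero-temperature liquid density. The amplitudes $A_j$ may depend on time, and $A=|A_1|+|A_2|$. The velocity $v\neq0$ is arbitrary, and the drive frequency is $\Omega=kv$.

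Put $\psi=e^{i(vx-v^2t/2)}u(y,t)$ with $y=x-vt$. Then $u$ solves the same equation with potential $V(y,t)$, and $u(y+L)=e^{-ivL}u(y)$. Write $r=|u|$, $\rho=r^2$ and $\mathcal N=\int\rho$. The energy $H_0$ without the lattice satisfies

$$
H_0+\tfrac29\mathcal N=\int\left[\tfrac12|u_y|^2+W(r)\right]dy,\qquad W=\tfrac12r^2(r-a)^2,\qquad a=\tfrac23 .
$$

The wells $r=0$ and $r=a$ are the vapor and the liquid. A droplet edge costs the energy $\sigma=\int_0^a\sqrt{2W}\,dr=4/81$.

We use the classical-field Gibbs ensembles [17] in the moving frame, with the norm known to within $\Delta$:

$$
d\mathbb P_V\propto e^{-(H_0+\int V\rho-\mu\mathcal N)/T}\,\mathbf 1\{|\mathcal N-N|\le\Delta\}\,\mathcal Du,\qquad \mu=-\tfrac29-\eta T. \tag{3}
$$

They are defined by their densities relative to the Gaussian measure $\gamma$ with weight $\exp[-\int(|u_y|^2+a^2|u|^2)/2T]$. The case $V=0$ is denoted $\mathbb P_0$, with expectation $\mathbb E_0$. We take $\mu$ at liquid–vapor coexistence, which we now locate.

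The transfer operator [6] acts on functions of $u\in\mathbb R^2$:

$$
K=-\tfrac T2\nabla^2+W/T+\eta r^2 . \tag{4}
$$

Let $\lambda_-(\eta)$ and $\lambda_+(\eta)$ be its lowest Dirichlet eigenvalues in $r<a/2$ and $r>a/2$, with normalized positive eigenfunctions $w_\pm$. The harmonic approximation and Agmon estimates [18] give the following as $T\to0$, locally uniformly in $\eta>0$:

- $\lambda_-\to a$ and $\lambda_+\to a/2+\eta a^2$, and the gaps in the radial sector stay bounded below.
- In the states $w_-$ and $w_+$, the moments of $r/\sqrt T$ and $(r-a)/\sqrt T$ converge to those of the two- and one-dimensional oscillator ground states of frequency $a$.
- The ground states and their gradients are $O(e^{-c/T})$ away from the wells.

We choose $\eta$ so that $\lambda_-=\lambda_+=:\lambda$, which gives $\eta\to1/(2a)$. Let $\rho_\pm=\langle r^2\rangle_\pm=\lambda_\pm'(\eta)$. Second-order perturbation theory gives $|\lambda_\pm''|\le2\,\mathrm{Var}_\pm(r^2)/\mathrm{gap}\le CT$.

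For the vapor, $\rho_-=T/a+o(T)$. For the liquid, put $z=r-a$ and use the virial identity, whose boundary term is exponentially small:

$$
\langle-T\nabla^2\rangle_+=\langle rW'\rangle_+/T+2\eta\rho_++o(1).
$$

The left side tends to $a/2$. Also $rW'=a^3z+4a^2z^2+O(|z|^3+z^4)$ and $\langle z^2\rangle_+=T/2a+o(T)$. Hence $\langle z\rangle_+=-5T/(2a^2)+o(T)$, and

$$
\rho_-=\tfrac32T+o(T),\qquad \rho_+=\tfrac49-\tfrac{27}4T+o(T). \tag{5}
$$

Define the droplet length $\ell$ by the lever rule $\rho_+\ell+\rho_-(L-\ell)=N$. With $\nu=N/(\rho_0L)$, Eq. (5) gives

$$
\varphi:=\frac{k\ell}2=\pi n\nu+\frac{27\pi}{16}(11\nu-2)\,nT+o(nT). \tag{6}
$$

All results concern the limit $T\to0$, with $\nu$ in a compact subset of $(0,1)$ and

$$
LT^2\to\infty,\qquad T\ln L\to0,\qquad \sqrt L\ll\Delta\ll TL,\qquad nT\ \text{bounded}. \tag{7}
$$

An example is $L=T^{-4}$ and $\Delta=T^{-5/2}$. Conditions (7) imply $k=o(T)$ and $\epsilon:=\sqrt T+k\Delta\to0$. Any power of $L$ is $e^{o(1/T)}$. Statements hold for sufficiently small $T$, and the constants $c,C>0$ are independent of $T$ and $v$.

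We define the position $X$ and phase $\theta$ of a configuration by

$$
Z=\int\rho\,e^{2\pi iy/L}dy=|Z|e^{2\pi iX/L},\qquad\theta=kX,
$$

taken continuous along trajectories. The first lemma, proved in Section V, says that a thermal configuration looks like one droplet of length $\ell$.

**Lemma 1.** *Take a list of boundedly many smooth periodic functions $f$ with $|f|\le1$, which may depend on $T$. Outside an event of $\mathbb P_0$-probability at most $e^{-\sigma/2T}$, each of them satisfies*

$$
\Big|\int f\rho-\rho_-\int f-(\rho_+-\rho_-)\int_{X-\ell/2}^{X+\ell/2}f\,\Big|\le C\Delta. \tag{8}
$$

*If $A\le\sigma/2$, then for every event $B$,*

$$
\mathbb P_V(B)\le e^{4A/T}\,\mathbb P_0(B)^{1/2}. \tag{9}
$$

Our lists always contain $1$ and the sines and cosines of $2\pi y/L$, $ky$ and $2ky$. Define

$$
U(\theta)=-A_1\sin\varphi\cos\theta-A_2\sin2\varphi\cos2\theta. \tag{10}
$$

Whenever (8) holds, direct integration gives

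$$
\int V\rho=U(\theta)+O(\epsilon),\qquad \frac1k\int V_y\rho=\partial_\theta U+O(\epsilon),\qquad \frac{|Z|}N=\frac{\sin\pi\nu}{\pi\nu}+o(1). \tag{11}
$$

We also need currents. Write $u=re^{i\vartheta}$ and define the stochastic integral $J[g]=\int g\,\mathrm{Im}(\bar u\,du)=\int g\rho\,d\vartheta$. Given $r$, the phase has the Gaussian weight $\exp(-\int\rho\,\vartheta_y^2/2T)$, with total increment restricted to $-vL+2\pi\mathbb Z$. This is the skew-product decomposition of planar Brownian motion. The shift $\vartheta_y\to\vartheta_y+hg$ respects the restriction if $h\int g\in2\pi\mathbb Z$. For such $h$, completing the square gives, in every ensemble (3),

$$
\mathbb E\big[e^{hJ[g]/T}\,\big|\,\rho\big]=\exp\Big(\frac{h^2}{2T}\int g^2\rho\Big). \tag{12}
$$

Every $g$ used below is bounded and has integral $0$ or $L$, so all $h\in(2\pi/L)\mathbb Z$ are allowed. Let $p=J[1]/\sqrt N$ be the scaled momentum. The choices $h=\pm2\pi/L$ and $h\simeq\pm b/\sqrt N$, for fixed $b>0$, give respectively

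$$
\mathbb E\big[J[g]^2\,\big|\,\rho\big]\le CL^2,\qquad \mathbb P(|p|>b)\le2e^{-b^2/3T}. \tag{13}
$$

**Lemma 2.** *Let the $A_j$ be $C^1$ in time. The equation for $u$ is globally well posed in $L^2$ and conserves $\mathcal N$. Put*

$$
Q(t)=\int V(0)\rho(0)-\int V(t)\rho(t)+\int_0^t\!\!\int V_t\,\rho .
$$

*For every measurable $F\ge0$,*

$$
\mathbb E_0\big[F(u(t))\,e^{-Q(t)/T}\big]=\mathbb E_0F. \tag{14}
$$

*For smooth periodic $f$ and each $t$, almost surely,*

$$
\Big[\int f\rho\Big]_0^t=\int_0^tJ[f']\,dt',\qquad \big[J[1]\big]_0^t=-\int_0^t\!\!\int V_y\,\rho . \tag{15}
$$

*Proof.* Here $T$ and $L$ are fixed. We follow Bourgain [14] and check that his argument covers Eq. (1). The twisted free propagator equals the periodic one up to a translation and phases, so it obeys the periodic $L^4$ Strichartz estimates. The remaining term $\mathcal F(u)=(|u|^2-|u|+V)u$ satisfies

$$
|\mathcal F(u)-\mathcal F(\tilde u)|\le C(1+|u|^2+|\tilde u|^2)|u-\tilde u|.
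$$

These are the inputs of the contraction argument in $C_tL^2\cap L^4_{t,y}$, and conservation of $\mathcal N$ makes the solution global. The projections $\Pi_M$ onto $2M+1$ Fourier modes converge strongly in $L^{4/3}$ and $L^4$. The same estimates therefore show that the Galerkin solutions $u_M$ converge to $u$ in this space on bounded time intervals.

The Galerkin flow preserves Lebesgue measure and $\mathcal N$, and it changes $H_0$ by exactly $Q$. A change of variables gives (14) for this flow, as in Ref. [16]. The truncated Gibbs measures have uniformly bounded densities relative to $\gamma$ and converge to $\mathbb P_0$ in total variation. The functional $Q$ is bounded on the norm window and continuous on $C_tL^2$. Thus (14) passes to the limit for bounded continuous $F$, and hence holds for all $F\ge0$.

The Galerkin flow satisfies the second identity in (15) exactly. It satisfies the first up to the time integral of $2\,\mathrm{Im}\langle fu_M,(\Pi_M-1)\mathcal F(u_M)\rangle$, which tends to zero. The quadratic forms $J[g](\Pi_Mu)$ converge to $J[g]$ in $L^2(\gamma)$; this is the Fourier approximation of Lévy's stochastic area. By (14), the laws of $u_M(t)$ and $u(t)$ have densities, relative to the corresponding Gaussian measures, that are bounded uniformly in $M$ and locally in $t$. We may therefore replace $J[g]$ by a fixed truncation with uniformly small error, let $M\to\infty$, and then remove the truncation. ∎

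For constant depth, applying (14) to $Fe^{-\int V\rho/T}$ shows that $\mathbb P_V$ is invariant.

## III. Droplet Dynamics and Frequency Spectrum

We treat constant and time-dependent depth in turn. Both proofs specify a set of *good* configurations, all satisfying (8), and estimate

$$
\Gamma(t_1)=\int_0^{t_1}\mathbf 1\{u(t)\text{ is not good}\}\sum_g|J[g]|\,dt. \tag{16}
$$

The sum is finite and includes $g=f'$ for every $f$ in the list.

Suppose that $u(0)$ is good and $\Gamma(t_1)\le1$. For $t\le t_1$, let $t'$ be the supremum of the good times in $[0,t]$. By (15), each $\int f\rho$ changes by at most $1$ on $[t',t]$. So $X$ changes by $O(1)$ and $\theta$ by $O(k)$. By continuity, (8) and (11) then hold at every time in $[0,t_1]$, with larger constants.

### A. Lattice with time-independent depth

**Theorem 1.** *Let $A_1,A_2$ be constant with $A\le\sigma/100$, and draw $u(0)$ from $\mathbb P_V$. Fix $0<E<E'<\liminf(\max U-\min U)$. With probability at least $1-e^{-(E'-E-o(1))/T}$, for all $0\le t\le e^{E/T}$,*

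$$
\frac1N\int|\psi(x,t)|^2e^{2\pi ix/L}dx=\Big[\frac{\sin\pi\nu}{\pi\nu}+o(1)\Big]e^{i[\Omega t+\theta(t)]/n} \tag{17}
$$

*and $U(\theta(t))\le\min U+E'+o(1)$. In particular, $|\theta(t)-\theta(0)|<2\pi$.*

*Proof.* Call a configuration good if (8) holds and $U(\theta)\le\min U+E'$. Under $\mathbb P_0$, the phase $\theta$ is uniform by translation invariance, and (8) holds with probability tending to one. Restricting to a small neighborhood of a minimum of $U$ and using (11) gives

$$
\mathbb E_0\,e^{-\int V\rho/T}\ge e^{-(\min U+o(1))/T}.
$$

Configurations that satisfy (8) but are not good therefore have $\mathbb P_V$-probability at most $e^{-(E'-o(1))/T}$. By (9), those that violate (8) have probability at most $e^{(4A-\sigma/4)/T}\le e^{-2A/T}$. Since $E'<2A$,

$$
\mathbb P_V(\text{not good})\le e^{-(E'-o(1))/T}. \tag{18}
$$

Goodness depends only on $\rho$. Invariance of $\mathbb P_V$ and the conditional bound (13) give

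$$
\mathbb E_V\,\Gamma(e^{E/T})\le CL\,e^{(E-E'+o(1))/T}.
$$

By Markov's inequality, $u(0)$ is good and $\Gamma\le1$ with the stated probability. The observation after (16) then gives (11) and the bound on $U$ at all times. Equation (17) follows from $x=y+vt$. Finally, $\theta$ is continuous and cannot reach a maximum of $U$. ∎

The ensemble is invariant under a shift by one lattice period, so its mean density has the drive period. Each realization breaks this symmetry and oscillates at $\Omega/n$. The theorem holds for every velocity and every fixed $n\ge2$, as well as for $n$ of order $1/T$.

### B. Lattice with time-dependent depth

Introduce the slow time $\tau=kt/\sqrt N$ and fix $\tau_{\max}$. Let $A_j(\tau)$ be $C^1$ functions on $[0,\tau_{\max}]$, and set

$$
\|A\|=\max_\tau A(\tau)+\int_0^{\tau_{\max}}\big(|\dot A_1|+|\dot A_2|\big)d\tau .
$$

Constant depth is included, and then $\|A\|=A$ for every $\tau_{\max}$.

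**Theorem 2.** *Let $\|A\|\le\sigma/100$. Draw $u(0)$ from the ensemble (3) of any translate of the initial lattice. Let $\Theta$ solve*

$$
\ddot\Theta=-A_1(\tau)\sin\varphi\,\sin\Theta-2A_2(\tau)\sin2\varphi\,\sin2\Theta \tag{19}
$$

*with $\Theta(0)=\theta(0)$ and $\dot\Theta(0)=p(0)$. With probability at least $1-e^{-\sigma/20T}$, Eq. (17) holds on $[0,\tau_{\max}]$ and*

$$
\sup_{\tau\le\tau_{\max}}|\theta-\Theta|\le C(\tau_{\max})\,\big(\sqrt T+k\Delta\big).
$$

*Proof.* **Step 1: the vapor carries little momentum.** Choose finitely many translates $g_m$ of a fixed smooth bump function of $y/L$, normalized by $\int g_m=L$. Since $\nu$ stays away from $1$, we can arrange that every arc of length $\ell$ lies at distance at least $c_0L$ from the support of some $g_m$. Let $f_m$ be the periodic function with $f_m'=1-g_m$ and $f_m(0)=0$. Add $f_m/(CL)$ and $g_m^2/C$ to the list, and add the $g_m$ to the sum in (16).

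Suppose (8) holds and the support of $g_m$ misses $I=[X-\ell/2,X+\ell/2]$. Then $\int g_m^2\rho\le CTL$, by (5) and (7). Use (12) with $h\simeq\pm(TL)^{-1/2}$. For a large constant $C_1$, this gives

$$
|J[g_m]|\le C_1\sqrt{TL} \tag{20}
$$

except with conditional probability $e^{-1/T}$.

Call a configuration good if (8) holds, $|p|\le1$, and (20) holds for all such $m$. By Lemma 1 and (13), $\mathbb P_0(\text{not good})\le2e^{-\sigma/2T}$.

**Step 2: the driven droplet stays intact.** Define

$$
\mathcal M(t)=\max_{j=1,2}\frac{jk}{2\rho_0}\Big|\int\rho\cos jky\,dy\Big|.
$$

Equation (8) implies $\mathcal M\le1+o(1)$. Let $t_*$ be the first time at which $\mathcal M\ge2$, or the final time $\tau_{\max}\sqrt N/k$ if that comes earlier. For $t<t_*$, Eq. (2) gives $|Q(t)|\le4\|A\|$. Hence (14) yields

$$
\mathbb E_0\big[\mathbf 1\{t<t_*\}F(u(t))\big]\le e^{4\|A\|/T}\,\mathbb E_0F.
$$

Apply this to the integrand of (16), and use Cauchy–Schwarz with (13). The final time is polynomial in $L$, so

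$$
\mathbb E_0\,\Gamma(t_*)\le e^{(4\|A\|-\sigma/4+o(1))/T}.
$$

Now use Markov's inequality and then (9), which also holds for translated lattices. In the actual initial ensemble, the probability that $\Gamma(t_*)>1$ or that $u(0)$ is not good is at most

$$
e^{(6\|A\|-\sigma/8+o(1))/T}\le e^{-\sigma/20T}.
$$

Outside this event, (8) holds throughout $[0,t_*]$. Thus $\mathcal M(t_*)<2$, and $t_*$ is the final time.

**Step 3: equations of motion.** The momentum balance in (15), with (11), gives

$$
p(\tau)=p(0)-\int_0^\tau\partial_\theta U(\theta,\tau')\,d\tau'+O(\epsilon). \tag{21}
$$

In particular $p$ stays bounded.

At a given time choose $g_m$ with support at distance at least $c_0L$ from $I$. Until $X$ has moved by $c_0L$, the function $f_m$ has slope one on $I$. Since $(\rho_+-\rho_-)\ell=N-\rho_-L$, Eq. (8) gives

$$
\int f_m\rho=\text{const}+(N-\rho_-L)X+O(L\Delta).
$$

By (15), the time derivative of the left side is $J[1]-J[g_m]$. Integrate in time and multiply by $k/N$. The term $J[g_m]$ contributes $O(\sqrt T)$ from good times, by (20). It contributes at most $k/N$ from the other times, since $\Gamma\le1$. On this stretch, therefore,

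$$
\theta(\tau_2)-\theta(\tau_1)=\int_{\tau_1}^{\tau_2}p\,d\tau+O(\epsilon). \tag{22}
$$

A complete stretch changes $\theta$ by $2\pi nc_0$. As $p$ is bounded, it lasts a slow time bounded below. Only boundedly many stretches occur, so (22) holds on all of $[0,\tau_{\max}]$. Gronwall's inequality applied to (21) and (22) completes the proof. ∎

## IV. Relation Between Time Crystal Frequencies and Temperature

By Theorem 1, the carrier frequency $\Omega/n$ is locked and cannot serve as a thermometer. In Eq. (17), however, $\theta$ modulates the phase of the carrier. An oscillation of $\theta$ produces sidebands, and temperature enters their spacing through $\varphi$.

*(A) Time-independent depth.* By (19), small oscillations about a nondegenerate minimum $\theta_*$ have frequency $\omega_0=k\sqrt{U''(\theta_*)/N}$. For $\theta_*=0$,

$$
\boxed{\ \omega_0^2=\frac{8k}{9N}\big(V_1\sin\varphi+2V_2\sin2\varphi\big),\qquad \varphi=\pi n\nu+\frac{27\pi}{16}(11\nu-2)\,nT+o(1).\ } \tag{23}
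$$

There is no fitted parameter and no dependence on $v$. When $nT$ is of order one and $\nu\ne2/11$, temperature changes the frequency at leading order.

For $V_2=0$ the minimum lies at $0$ or $\pi$, and $\omega_0^2=8k|V_1\sin\varphi|/9N$. An oscillation of amplitude $\theta_0$ has frequency $\pi\omega_0/2\mathbf K$, where $\mathbf K$ is the complete elliptic integral of the first kind with modulus $\sin(\theta_0/2)$. This gives a measurement protocol.

**Corollary.** *Let $V_2=0$, and fix $0<|A_1|\le\sigma/100$ and $0<\theta_0<\pi$. Let $n\nu$ be an integer, put $\alpha=\frac{27\pi}{16}|11\nu-2|$, and suppose that $\alpha nT$ converges to a point of $(0,\pi/2)$. Start in equilibrium and displace the lattice suddenly by $\theta_0/k$. Let $t_1$ be the first time at which $|\theta(t)-\theta(0)|=\theta_0$, and set*

$$
\widehat T=\frac1{\alpha n}\arcsin\frac{9N\,\mathbf K^2}{8k|V_1|\,t_1^2}. \tag{24}
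$$

*Then $\widehat T/T\to1$ in probability.*

*Proof.* By (13), $p(0)\to0$ in probability. By (18) with arbitrarily small $E'$, the phase $\theta(0)$ concentrates at the minima for the undisplaced lattice. Theorem 2 shows that $\theta$ converges uniformly, on any fixed slow-time interval, to a pendulum released from rest at amplitude $\theta_0$. That pendulum first reaches the bottom at time $\mathbf K/\omega_0$, with nonzero speed. Hence $\omega_0t_1\to\mathbf K$ in probability. By (6), $|\sin\varphi|=\sin(\alpha nT)+o(1)$, and inverting the sine gives the claim. ∎

When $n\nu$ is an integer, a droplet of the zero-temperature length $\nu L$ covers whole lattice periods, and the potential (10) vanishes. The barrier is then $2|A_1\sin(\alpha nT)|+o(1)$. Thus the barrier that protects the time crystal in Theorem 1 is created by temperature. To leading order, it vanishes again whenever $\alpha nT$ is a multiple of $\pi$. This is a thermal counterpart of the oscillation with atom number found in Ref. [3].

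*(B) Time-dependent depth.* Take $V_2=0$ and $V_1(t)=\bar V_1(1+\beta\cos\omega_m t)$, with $\omega_m$ comparable to $\omega_0$. Equation (19) becomes a parametrically driven pendulum. Its linearization at the bottom of the well is Mathieu's equation,

$$
\frac{d^2\xi}{dt^2}+\omega_0(T)^2(1+\beta\cos\omega_mt)\,\xi=0 .
$$

The principal, period-doubling resonance emerges from $\omega_m=2\omega_0(T)$, so its position also measures $T$. Theorem 2 covers the nonlinear motion for any prescribed number of modulation cycles, provided the mean amplitude is small enough that $\|A\|\le\sigma/100$.

## V. Stability Analysis of the Thermal Droplet

This section proves Lemma 1.

**Removing the phase.** Expand the twisted trace in angular momentum sectors. The weight of a modulus profile $r(y)$ is its weight in the radial sector, multiplied by

$$
\sum_{m\in\mathbb Z}e^{imvL}\exp\Big(-\frac{m^2T}2\int\frac{dy}{r^2}\Big).
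$$

On the norm window, $T\int r^{-2}\ge TL^2/\mathcal N\to\infty$, so this factor is $1+o(1)$ uniformly. Let $[\![\,\cdot\,]\!]$ be the unnormalized radial Feynman–Kac integral, with $[\![1]\!]=\mathrm{Tr}_{\rm rad}\,e^{-LK}$. For $F\ge0$ depending only on $r$,

$$
\mathbb E_0F\le2\,[\![F]\!]\big/[\![\,|\mathcal N-N|\le\Delta\,]\!]. \tag{25}
$$

**A weighted trace bound.** For small fixed $\delta$, let

$$
\Phi(r)=(1-\delta)\int_0^r\sqrt{2W}\;\mathbf 1_{(\delta,a-\delta)}\,dr',\qquad\sigma_\delta=\max\Phi .
$$

Choose $\delta$ so that $\sigma_\delta\ge0.9\sigma$. Define

$$
\chi=\Phi/\sigma_\delta,\qquad D=r^2-\rho_--(\rho_+-\rho_-)\chi,\qquad\kappa=\tfrac\delta2\min_{[\delta,a-\delta]}W.
$$

Split the ring into $\mathcal S_-=\{r\le\delta\}$, $\mathcal S_+=\{r\ge a-\delta\}$ and the remainder $\mathcal S_0$.

Let $s(y)$ be smooth with $|s|\le1/4$. Let $G(y)$ be periodic and piecewise smooth, with $|G|\le1$, at most four jumps, and $|G'|\le T$ between them. We claim that

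$$
\Big[\!\!\Big[\exp\Big(\int sD\,dy+\frac1T\int\Phi\,dG+\frac{\kappa|\mathcal S_0|}T\Big)\Big]\!\!\Big]\le\frac CT\exp\Big(-\lambda L+\frac{\sigma_\delta}T+CT\int s^2\Big). \tag{26}
$$

The left side is the trace of a $y$-ordered evolution. Following Davies [19], multiply the evolving function by $e^{-G(y)\Phi/T}$. This removes the term $\Phi\,dG$, including its jumps. The symmetric part of the new generator is

$$
\tilde K=K-sD-\mathcal B/T,\qquad \mathcal B=\tfrac12G^2\Phi'^2+\kappa\mathbf 1_{(\delta,a-\delta)}\le(1-\delta)W.
$$

The barrier remains at least $\delta W/T$. By the Agmon estimate, the ground state of $\tilde K$ is exponentially small on $[\delta/2,a-\delta/2]$. Cut it smoothly into pieces supported in $r<\delta$ and $r>a-\delta$. On these sets $\tilde K$ equals $K$ with $\eta$ replaced by $\eta-s$, plus the constant $s\rho_-$ or $s\rho_+$. Using $\lambda_\pm'=\rho_\pm$ and $|\lambda_\pm''|\le CT$, we obtain

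$$
\inf\operatorname{spec}\tilde K\ge\min_\pm\big[\lambda_\pm(\eta-s)+s\rho_\pm\big]-e^{-c/T}\ge\lambda-CTs^2-e^{-c/T}.
$$

The operator norm of the conjugated evolution over any interval is at most $\exp(-\int\inf\operatorname{spec}\tilde K\,dy)$, and $Le^{-c/T}\to0$.

To bound the trace, reserve one unit interval without jumps. There the potential of the unconjugated generator is at least $r^2/4-C$. By kernel domination, each half of this interval has squared Hilbert–Schmidt norm at most $C\,\mathrm{Tr}\,e^{T\nabla^2/2-r^2/4}\le C/T$. The whole interval thus has trace norm at most $C/T$. Conjugating it costs at most $Ce^{\sigma_\delta/T}$, because $0\le\Phi\le\sigma_\delta$ and $G$ changes by at most $T$. This proves (26).

We draw three consequences from the exponential Markov inequality. For the first, take $G=0$ and $s=\pm cf\Delta/(TL)$ with $|f|\le1$. The gain is $e^{-c\Delta^2/TL}$, and $\Delta^2/L\to\infty$. For the second, take $s=G=0$. These choices give

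$$
\Big[\!\!\Big[\,\Big|\int fD\Big|>\frac\Delta2\Big]\!\!\Big]\le e^{-\lambda L-3\sigma/T},\qquad \Big[\!\!\Big[\,|\mathcal S_0|>\frac\Delta2\Big]\!\!\Big]\le e^{-\lambda L-3\sigma/T}. \tag{27}
$$

For the third, fix $y_1,\dots,y_4$ in cyclic order. Take $s=0$, and let $G=\pm1$ jump up at $y_1,y_3$ and down at $y_2,y_4$. On the following event $\int\Phi\,dG=4\sigma_\delta$, so

$$
[\![\,y_1,y_3\in\mathcal S_+,\ y_2,y_4\in\mathcal S_-]\!]\le CT^{-1}e^{-\lambda L-2.7\sigma/T}. \tag{28}
$$

**A lower bound on the normalization.** Consider the event that $r>a/2$ on a given arc of length $\ell$ and $r<a/2$ on a second arc, separated from the first by two gaps of fixed length $R$. Keeping only the ground state of each Dirichlet semigroup bounds its weight below by

$$
e^{-\lambda(L-2R)}\langle w_+,e^{-RK}w_-\rangle^2 .
$$

Shift the Brownian bridge in the kernel of $e^{-RK}$ by a path $\zeta$ from $u_1$ to $u_2$. Jensen's inequality gives

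$$
e^{-RK}(u_1,u_2)\ge\frac1{2\pi TR}\exp\Big(-\frac1T\Big[\int_0^R\big(\tfrac12|\zeta'|^2+W(|\zeta|)\big)dy+O(\sqrt T)\Big]\Big).
$$

Take $u_1,u_2$ within $\sqrt T$ of the two wells. Let $\zeta$ follow the radial kink $r'=\sqrt{2W}$, with short straight pieces at its ends. For $R$ large, its action is at most $1.01\sigma$. The integrals of $w_\pm$ over these neighborhoods are bounded below by powers of $T$. The event therefore has weight at least $e^{-\lambda L-2.05\sigma/T}$.

On this event $|\int\chi-\ell|\le|\mathcal S_0|+2R$. Also, by the definitions of $D$ and $\ell$,

$$
\mathcal N-N=\int D+(\rho_+-\rho_-)\Big(\int\chi-\ell\Big). \tag{29}
$$

Remove the two events in (27), with $f=1$. Their weight is negligible, and what remains lies in the norm window. Hence

$$
[\![\,|\mathcal N-N|\le\Delta\,]\!]\ge e^{-\lambda L-2.1\sigma/T}. \tag{30}
$$

**There is one droplet.** Let $\Xi$ be the Lebesgue volume of the alternating quadruples appearing in (28). By (25), (28) and (30),

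$$
\mathbb E_0\,\Xi\le CL^4T^{-1}e^{-0.6\sigma/T}.
$$

Together with (27), this shows that outside an event of probability $e^{-\sigma/2T}$ we have $\Xi\le1$, $|\mathcal S_0|\le\Delta/2$, and $|\int fD|\le\Delta/2$ for all listed $f$. By (29), $\int\chi=\ell+O(\Delta)$, so both $|\mathcal S_\pm|$ are of order $L$.

Points $y_+\in\mathcal S_+$ and $y_-\in\mathcal S_-$ divide the ring into two arcs. Traverse each from $y_+$ to $y_-$, and call a pair an inversion if a point of $\mathcal S_-$ precedes a point of $\mathcal S_+$. Every inversion completes an alternating quadruple. By averaging, we can choose $y_\pm$ so that the inversions have total area at most $2\Xi/(|\mathcal S_+||\mathcal S_-|)\le1$.

On each arc choose a cut at which the measure of $\mathcal S_-$ before it equals the measure of $\mathcal S_+$ after it. The square of this common value is at most the inversion area, so the value is at most $1$. The arc $I'$ between the cuts that contains $y_+$ therefore satisfies

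$$
\int|\chi-\mathbf 1_{I'}|\le4+|\mathcal S_0|.
$$

Since $\rho=D+\rho_-+(\rho_+-\rho_-)\chi$, Eq. (8) holds with $I'$ as the interval. Its length is $\ell+O(\Delta)$. Taking $f$ to be the sine and cosine of $2\pi y/L$ shows that its center is $X+O(\Delta)$. This proves (8).

**Adding the lattice.** First let $A=\sigma$. In (26) choose

$$
s=-\frac VT,\qquad G=\frac{\rho_+-\rho_-}{2\rho_0\sigma_\delta}\big(A_1\sin ky+A_2\sin2ky\big).
$$

These are admissible because $k=o(T)$, and they satisfy $\int sD+T^{-1}\int\Phi\,dG=-\int V\rho/T$. Moreover,

$$
T\int s^2\le\frac{Ck^2L}T\le\frac C{LT^3}=o(1/T).
$$

Equations (25), (26) and (30) give $\mathbb E_0e^{-\int V\rho/T}\le e^{4\sigma/T}$.

For $0<A\le\sigma/2$, apply this to $\sigma V/A$ and use Jensen's inequality with exponent $2A/\sigma$. The result is $\mathbb E_0e^{-2\int V\rho/T}\le e^{8A/T}$. Translation invariance and Jensen's inequality also give $\mathbb E_0e^{-\int V\rho/T}\ge1$. Cauchy–Schwarz now yields (9). ∎

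## VI. Summary and Discussion

A thermal droplet in a moving lattice has two distinct frequencies. The carrier $\Omega/n$ is a true subharmonic and stays locked for an exponentially long time. The sideband spacing follows from the pendulum equation (19), depends on temperature through Eq. (23), and determines $T$ from one trajectory through Eq. (24). The results cover the three drives considered in Ref. [8]: varying the depth, varying the velocity, and modulating the depth. They need no spatially engineered couplings.

The scope is limited in the following ways.

- The results concern the classical field of the single-component eGPE, thermalized in the moving frame. Quantum occupation of its modes, thermal spin excitations and atom loss are omitted.
- They are asymptotic in the regime (7). The constant $\sigma/100$ is not optimized, and we make no claim about accuracy at present experimental sizes.
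- The norm must be known to relative accuracy $o(T)$, since a relative change of order $T$ imitates thermal expansion.
- Theorem 2 controls any fixed number of oscillations and does not give their eventual damping rate.
- Temperatures are positive. The kinetic energy of Eq. (1) is unbounded above at fixed norm, so it has no negative-temperature Gibbs state.

## Data Availability

This work is analytical. No simulations were run and no data were generated.
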